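\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\del}{\partial}

\title{Bounded orbits and global fixed points without prime ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mann proved that a group of orientation-preserving homeomorphisms of the plane has a global fixed point if it satisfies a nonwandering condition and the orbits meeting some ball of radius $r>k/\sqrt3$ have diameter at most $k$. We give a short proof of this theorem, with the same sharp constant, that uses no prime ends and treats all boundaries at once. The proof also shows that the nonwandering condition is needed only on the ball.
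\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Brouwer, one bounded orbit is enough to give an orientation-preserving homeomorphism of $\R^2$ a fixed point. For a group $G$ of such homeomorphisms, the corresponding problem is to find a \emph{global fixed point}, that is, a point fixed by all of $G$.

Most answers restrict the algebraic structure of $G$. Franks, Handel and Parwani \cite{FHP} treat finitely generated abelian groups of $C^1$ diffeomorphisms, and Firmo, Rib\'on and Velasco \cite{FRV} treat nilpotent groups with generators Lipschitz-close to the identity. Mann \cite{Mann} found a condition that applies to every group.

\begin{theorem}[Mann]\label{thm}
Let a group $G$ act on $\R^2$ by orientation-preserving homeomorphisms, let $k$ be a constant, and let $B$ be a ball of radius $r>k/\sqrt3$. Assume that
\begin{enumerate}[\upshape(i)]
\item $\|gx-hx\|\le k$ whenever $x\in B$ and $g,h\in G$;
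\item no element of $G$ has a wandering point in $B$ or in a bounded component of $\R^2\setminus GB$.
\end{enumerate}
Then some point of $\R^2$ is fixed by all of $G$.
\end{theorem}

Here $GB=\bigcup_{g\in G}gB$, and a point is \emph{wandering} for $g$ if it has a neighborhood $V$ with $g^nV\cap V=\emptyset$ for all $n\ge1$.

The only earlier proof we know is Mann's. She fills in $GB$ to get an invariant domain $U$ and, following Calegari \cite{Ca}, lets $G$ act on the circle of prime ends of $U$. Most of the work goes into finding a fixed prime end. Arguments in plane topology show that the complement of an orbit closure contains exactly one ``spanning'' interval, and that this interval is invariant. These arguments are given first when $\del U$ is a Jordan curve, and are then adapted to general $U$ by means of principal points.

We replace all of this by a comparison of two angles on $U$, the Euclidean angle $\arg z$ and the angle $\arg f(z)$ given by a Riemann map $f$. The orbit bound controls how $G$ moves the first angle. The difference of the two is harmonic, and an element of $G$ that increased it everywhere near $\del U$ would have wandering points. This controls the second angle, and the intermediate value theorem then tells us where to look for the fixed point. Neither $f$ nor the action is ever extended to a boundary circle, and the Jordan curve theorem is not used. For a single homeomorphism, rotation of prime ends and rotation of points have been compared by other methods, and without a nonwandering hypothesis, by Matsumoto \cite{Mat} and Hern\'andez-Corbato \cite{HC}.

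We rely on three textbook results. The first is that a continuous self-map of a closed disc has a fixed point. The second is the Riemann mapping theorem: a bounded domain with connected complement in the Riemann sphere is simply connected, and maps conformally onto the unit disc $\D$ with any chosen point going to $0$. The third is the maximum principle: a nonconstant harmonic function on a domain has no local maximum.

In Section \ref{hyp} we look back at how the hypotheses were used, and obtain a slightly stronger statement.

\begin{corollary}\label{cor}
Theorem \ref{thm} remains true if {\upshape(ii)} is replaced by the assumption that no element of $G$ has a wandering point in $B$.
\end{corollary}

\section{Proof of Theorem \ref{thm}}

The domain $U$ below is Mann's. The last step is a form of the crosscut argument of Cartwright and Littlewood \cite{CL}, which Mann also uses; our version is close to those of Franks and Le Calvez \cite[Proposition 2.1 and Lemma 6.1]{FL}. The middle step is modeled on the familiar fact that an action on the circle has a fixed point if it lifts to an action on the line with a bounded orbit (see \cite{Gh}).

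Identify $\R^2$ with $\C$ so that $B$ is centered at $0$. A point $hx$ wanders for $g$ exactly when $x$ wanders for $h^{-1}gh$, so $GB$ contains no wandering points. We may take $B$ to be open, since passing to its interior does not enlarge the union of $GB$ with the bounded components of $\C\setminus GB$. Call this union $U$. No element of $G$ has a wandering point in $U$.

\begin{lemma}\label{domain}
The set $U$ is a bounded, simply connected, $G$-invariant domain. For $z\in\del U$ and $g\in G$, the angle at $0$ between $z$ and $gz$ is less than $2\pi/3$.
\end{lemma}

\begin{proof}
By (i) and continuity, $|gz-z|\le k$ for all $z\in\overline{GB}$ and $g\in G$. Let $P\colon\C\to\overline B$ be the nearest point retraction, and let $x$ be a fixed point of the self-map $x\mapsto-P(gx)$ of $\overline B$. If $|gx|\ge r$, then $|x|=r$ and $gx$ is a negative multiple of $x$, which gives the contradiction $|gx-x|\ge2r>k$. So $gx$ and $x=-gx$ both lie in $B$. Thus each $gB$ meets $B$, and the bounded open set $GB$ is connected.

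The unbounded component $K$ of $\C\setminus GB$ is closed and invariant, so $U=\C\setminus K$ is open, bounded and invariant. Every connected set properly containing $K$ meets $GB$. Applying this to the union of $K$ with a component of $U$, we see that each component of $U$ meets $GB$. Hence $U$ is connected, and it is simply connected because $K\cup\{\infty\}$ is connected. Applying it to the union of $K$ with a small disc about a point of $\del U$, we see that $\del U\subset\overline{GB}$.

If $z\in\del U$, then $z$ and $gz$ lie outside $B$. An angle of at least $2\pi/3$ between them would give $|gz-z|^2\ge|z|^2+|gz|^2+|z||gz|\ge3r^2>k^2$.
\end{proof}

The nonwandering hypothesis will be used only through the next lemma.

\begin{lemma}\label{trap}
If $U=D\cup E$, where $D$ and $E$ are nonempty and closed in $U$, then $gD\cap E\ne\emptyset$ for every $g\in G$.
\end{lemma}

\begin{proof}
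Otherwise $gD\subset D$, and the open set $V=U\setminus(gD\cup E)$ is nonempty because $U$ is connected. Since $V\subset D$, we have $g^nV\subset gD$ for all $n\ge1$. So the points of $V$ wander.
\end{proof}

Let $f\colon U\to\D$ be a Riemann map with $f(0)=0$. The function $f(z)/z$ is holomorphic and nowhere zero on $U$, so it has a holomorphic logarithm. Let
\[
u(z)=\operatorname{Im}\log\frac{f(z)}{z},
\]
a harmonic function on $U$. Consider the covering space
\[
\widetilde U=\{(z,\theta)\in (U\setminus\{0\})\times\R : z=|z|e^{i\theta}\},
\]
and on it the functions $\rho=|f(z)|$ and $\psi=\theta+u(z)$. Then $f(z)=\rho e^{i\psi}$, so $(\rho,\psi)$ is a homeomorphism from $\widetilde U$ onto the strip $(0,1)\times\R$. We say that a statement holds \emph{near the boundary} if it holds for all $z$ outside some compact subset of $U$, or equivalently whenever $\rho$ is close enough to $1$. The compact set may depend on the group elements in the statement. Each $g\in G$ is a homeomorphism of $U$, so $|f(gz)|\to1$ as $|f(z)|\to1$.

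By Lemma \ref{domain} and continuity, $gz/z$ has a continuous argument $\delta_g(z)\in(-2\pi/3,2\pi/3)$ near the boundary. There we lift $g$ to $\widetilde U$ by
\[
\tilde g(z,\theta)=(gz,\ \theta+\delta_g(z)).
\]
The number $\delta_{gh}(z)-\delta_g(hz)-\delta_h(z)$ is a multiple of $2\pi$ and has absolute value less than $2\pi$, so it is zero. Therefore
\begin{equation}\label{lift}
\widetilde{gh}=\tilde g\,\tilde h\quad\text{near the boundary.}
\end{equation}

\begin{lemma}\label{point}
There is a point $\xi\in\del\D$ such that the sets
\[
D_s=\{z\in U:|f(z)-\xi|\le s\}
\]
satisfy $gD_s\cap D_s\ne\emptyset$ for all $s>0$ and all $g\in G$.
\end{lemma}

\begin{proof}
For intervals $I,J\subset\R$, write $I\sim J$ if for \emph{every} $g\in G$ there are points $p\in\widetilde U$, with $\rho(p)$ arbitrarily close to $1$, such that $\psi(p)\in I$ and $\psi(\tilde gp)\in J$. This relation has four properties.

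\begin{enumerate}[(a)]
\item \emph{It is symmetric.} Indeed, by \eqref{lift} the lifts of $g$ and $g^{-1}$ are inverse to each other near the boundary.

\item \emph{$I\sim I$ for every half-line $I$.} Indeed, adding $2\pi n$ to $\theta$ adds $2\pi n$ to both $\psi(p)$ and $\psi(\tilde gp)$, for any integer $n$.

\item \emph{If $a<b$, $I\sim(-\infty,b]$ and $I\sim[a,\infty)$, then $I\sim[a,b]$.} Indeed, for $\rho_0$ close to $1$, the continuous function $\psi\circ\tilde g$ on the rectangle $\{\rho>\rho_0,\ \psi\in I\}$ takes a value $\le b$ and a value $\ge a$. So it takes a value in $[a,b]$.

\item \emph{$[0,\infty)\sim(-\infty,3\pi]$.} To see this, let $g\in G$ and let $Q\ni0$ be any compact subset of $U$ outside which $\delta_g$ is defined. We claim that some $z\in U\setminus Q$ has $u(gz)\le u(z)$. This is clear if $u$ is constant. If not, the maximum principle shows that $u$ takes a value $c>\max_Qu$. Lemma \ref{trap}, applied to $\{u\ge c\}$ and $\{u\le c\}$, then gives a point with $u(z)\ge c\ge u(gz)$, proving the claim. Choose $p=(z,\theta)$ with $0\le\psi(p)<2\pi$. Then
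\[
\psi(\tilde gp)=\psi(p)+\delta_g(z)+u(gz)-u(z)<3\pi .
\]
\end{enumerate}

Now set
\[
t=\inf\{b\in\R:[0,\infty)\sim(-\infty,b]\},\qquad \xi=e^{it}.
\]
Here $t\le3\pi$ by (d), and taking $g=1$ shows that $t\ge0$. Given $s>0$, put $a=t-s/2$ and $b=t+s/2$. Since $a<t$, there is an $h\in G$ such that, near the boundary, $\psi(p)\ge0$ implies $\psi(\tilde hp)>a$. Since $b>t$, for each $g\in G$ there are points $p$, with $\rho(p)$ arbitrarily close to $1$, such that $\psi(p)\ge0$ and $\psi(\widetilde{gh}\,p)\le b$. By \eqref{lift}, the points $\tilde hp$ show that $[a,\infty)\sim(-\infty,b]$.

By (a) and (b), each of these two half-lines is now related to both of them. By (c), each is related to $[a,b]$. Applying (a) and (c) once more gives $[a,b]\sim[a,b]$. This proves the lemma, because points of $\widetilde U$ with $\psi\in[a,b]$ and $\rho>1-s/2$ lie over $D_s$.
\end{proof}

We can now find the fixed point. For $0<s<1$, let
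\[
E_s=\{z\in U:|f(z)-\xi|\ge s\},\qquad C_s=D_s\cap E_s .
\]
The sets $D_s$, $E_s$ and $C_s$ are connected, since $f(C_s)$ is a circular arc and $f(D_s)$, $f(E_s)$ are its two sides in $\D$. The classical length--area estimate (Wolff's lemma, see \cite[Chapter 2]{Po}) shows that some of the arcs $C_s$ are short. Namely, if $\phi=f^{-1}$ and $\ell(s)=\int_{f(C_s)}|\phi'(w)|\,|dw|$ is the length of $C_s$, then the Cauchy--Schwarz inequality gives
\[
\int_0^1\frac{\ell(s)^2}{s}\,ds\ \le\ 2\pi\int_0^1\!\!\int_{f(C_s)}|\phi'(w)|^2\,|dw|\,ds\ \le\ 2\pi\operatorname{area}(U)<\infty .
\]
So $\ell(s_n)\to0$ for some sequence $s_n\to0$. After passing to a subsequence, the arcs $C_{s_n}$ shrink to a point $x\in\overline U$.

Let $g\in G$, and write $D,E,C$ for $D_{s_n},E_{s_n},C_{s_n}$. For large $n$, each of $gD$ and $gE$ meets each of $D$ and $E$. Indeed, $gD$ meets $D$ by Lemma \ref{point}, both $gE$ and $E$ contain $g(0)$ when $n$ is large, and the other two cases are Lemma \ref{trap}. A connected subset of $U$ that meets both $D$ and $E$ must meet $D\cap E=C$. So $C$ meets both $gD$ and $gE$. As $C$ is connected, it meets $gD\cap gE=gC$ for the same reason.

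Thus for large $n$ there is a point $z_n\in C_{s_n}$ with $gz_n\in C_{s_n}$, and letting $n\to\infty$ gives $gx=x$. The point $x$ was chosen independently of $g$, so Theorem \ref{thm} is proved. \qed

\section{The role of the hypotheses}\label{hyp}

The constant $1/\sqrt3$ is exactly what makes three angular displacements add up to less than a full turn, and so gives \eqref{lift}. At $r=k/\sqrt3$ the rotation of order three is allowed, and \eqref{lift} fails. Mann shows that the theorem fails too, by combining this rotation with an area-preserving map that is supported near $0$ and moves $0$. She also gives an example showing that the nonwandering hypothesis cannot be dropped \cite[Section 3]{Mann}. It can, however, be confined to $B$.

\begin{proof}[Proof of Corollary \ref{cor}]
Take $B$ open. Lemma \ref{domain} uses only (i), and its proof shows that $GB$ is open, connected and invariant. As before, $GB$ has no wandering points. So the proof of Lemma \ref{trap}, carried out in $GB$, gives $gD\cap E\neq\emptyset$ whenever $D$ and $E$ both meet $GB$.

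In each use of that lemma, one of the two sets contains $0$. The other contains a connected set $A$ that accumulates on $\del U$. For $D_s$ we take $A=D_s$. For $\{u\ge c\}$ we take a component of $\{u>c\}$, which exists and is not relatively compact in $U$, by the maximum principle. With $K=\C\setminus U$, the set $K\cup A$ is connected and properly contains $K$, so $A$ meets $GB$. The rest of the proof is unchanged.
\end{proof}

Mann obtains her fixed prime end from (i) alone, and deduces from it a separate result on left orderability for groups of $C^1$ diffeomorphisms. Our Lemma \ref{point} already uses the nonwandering hypothesis, so we do not reprove that application.

\begin{thebibliography}{99}

\bibitem{Ca} D. Calegari, \emph{Circular groups, planar groups, and the Euler class}, Geom. Topol. Monogr. \textbf{7} (2004), 431--491.

\bibitem{CL} M. L. Cartwright and J. E. Littlewood, \emph{Some fixed point theorems}, Ann. of Math. (2) \textbf{54} (1951), 1--37.

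\bibitem{FRV} S. Firmo, J. Rib\'on and J. Velasco, \emph{Fixed points for nilpotent actions on the plane and the Cartwright--Littlewood theorem}, arXiv:1306.0232.

\bibitem{FHP} J. Franks, M. Handel and K. Parwani, \emph{Fixed points of abelian actions on $S^2$}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 1557--1581.

\bibitem{FL} J. Franks and P. Le Calvez, \emph{Regions of instability for non-twist maps}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 111--141. Numbering as in arXiv:math/9910152.

\bibitem{Gh} \'E. Ghys, \emph{Groups acting on the circle}, Enseign. Math. (2) \textbf{47} (2001), 329--407.

\bibitem{HC} L. Hern\'andez-Corbato, \emph{An elementary proof of a theorem by Matsumoto}, arXiv:1605.08731.

\bibitem{Mann} K. Mann, \emph{Bounded orbits and global fixed points for groups acting on the plane}, Algebr. Geom. Topol. \textbf{12} (2012), 421--433; arXiv:1103.5060.

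\bibitem{Mat} S. Matsumoto, \emph{Prime end rotation numbers of invariant separating continua of annular homeomorphisms}, arXiv:1012.0981.

\bibitem{Po} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Grundlehren Math. Wiss. 299, Springer, 1992.

\end{thebibliography}

\end{document}
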